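\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fs{{\mathfrak s}}
\newcommand\ft{{\mathfrak t}}
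\newcommand\fz{{\mathfrak z}}
\newcommand\ii{{\mathbf i}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cat}[1]{\textsc{#1}}

\title{Invariant metrics and (multi-)pushouts of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that finitely many compact Lie groups $G_i$ with a common closed subgroup $H$ embed in one compact group, compatibly on $H$, if and only if they carry bi-invariant Riemannian metrics that agree on $H$. Neither normality nor connectedness is assumed. We also show that (a) finitely many isometric isomorphisms between closed subgroups of a compact Lie group always become conjugations in a larger compact Lie group; (b) for arbitrary families of compact groups, the existence of compatible embeddings implies that the entire amalgamated free product embeds in its Bohr compactification; and (c) a compact group is an amalgamation base precisely when it is a Lie group whose adjoint representation is zero or irreducible. In particular $SU(n)$ is an amalgamation base for every $n$, which answers a 1987 question of Bergman's.
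\end{abstract}

\tableofcontents

\section*{Introduction}

A family of embeddings $H\le G_i$ of compact groups has two colimits: the amalgamated free product, formed in the category \cat{Gp} of groups, and its Bohr compactification, which is the colimit in the category \cat{CGp} of compact groups. We are concerned with how much is lost under the comparison map
\begin{equation*}
  \coprod_{H,\cat{Gp}}G_i\longrightarrow \coprod_{H,\cat{CGp}}G_i.
\end{equation*}
In the terminology of Chirvasitu \cite{chi}, the family is
\begin{itemize}
\item {\it algebraically sound} if the comparison map is injective;
\item {\it coherently embeddable} if the $G_i$ admit embeddings into a single compact group that coincide on $H$.
\end{itemize}
The main result of that paper \cite[Theorems 2.17 and 2.21]{chi} is that the two properties are equivalent when $H$ is {\it normal} in every $G_i$, and that they can then be read off from Clifford theory. For finite normal families the criterion is that the conjugation actions of the $G_i$ generate a relatively compact subgroup of $\mathrm{Aut}(H)$ \cite[Corollary 2.23]{chi}.

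Without normality there is no such action to examine, and one faces the {\it compact amalgamation problem} studied by Bergman \cite{berg}. He showed that bi-invariant metrics often obstruct coherent embeddability. He also asked \cite[Question 20]{berg} whether $\bS^1$ and $SU(n)$ are {\it amalgamation bases}, i.e.\ groups $H$ over which every pair of embeddings is coherently embeddable. Joswig, Kummer, Thom and Yun \cite{jkty} gathered evidence for circles in $SU(3)$, and Thom \cite{thom} recently proved that $\bS^1$, $SU(2)$ and $SO(3)$ are amalgamation bases. His construction is specific to rank one, and the case of $SU(n)$, $n\ge 3$ is recorded as open in \cite[\S 5]{thom}.

The main result below (Theorem \ref{th:lie}) solves the problem for all compact Lie groups.

\begin{theoremN}
  For a finite family of embeddings $H\le G_i$ of compact Lie groups, the following are equivalent:
  \begin{enumerate}[(a)]
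  \item the family is algebraically sound;
  \item it is coherently embeddable;
  \item it is coherently embeddable in some unitary group $U(n)$;
  \item the $G_i$ carry bi-invariant Riemannian metrics inducing the same Riemannian metric on $H$.
  \end{enumerate}
\end{theoremN}

Condition (d) asks for a positive definite solution to finitely many linear equations, which involve only the adjoint representations and the inclusions of Lie algebras. Its sufficiency comes from a more general statement, which also covers HNN extensions (Theorem \ref{th:main} and Corollary \ref{cor:isom}).

\begin{theoremN}
  Let $G$ be a compact Lie group with a bi-invariant Riemannian metric, and consider finitely many isometric isomorphisms between closed subgroups of $G$. Then $G$ embeds isometrically in a compact Lie group $K$ with a bi-invariant Riemannian metric, in such a way that each of those isomorphisms is induced by an inner automorphism of $K$.
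\end{theoremN}

The equivalence of (a) and (b) needs no hypotheses at all (Theorem \ref{th:sound}).

\begin{theoremN}
  An arbitrary family of embeddings $H\le G_i$ of compact groups is algebraically sound if and only if it is coherently embeddable.
\end{theoremN}

The proof of this last result is a short unitary variant of the leading-coefficient arguments used by Shalen \cite{shal} and by Douba and Tsouvalas \cite[Theorem 2.1]{dt} to prove amalgams linear.

Passing to Lie quotients then gives a criterion for every finite family of compact groups (Corollary \ref{cor:gen}), and a classification of the amalgamation bases (Theorem \ref{th:bases}).

\begin{theoremN}
  A compact group is an amalgamation base if and only if it is a Lie group whose adjoint representation is zero or irreducible over $\bR$. In particular, every compact Lie group with simple Lie algebra is an amalgamation base.
\end{theoremN}

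The point here is the `if' half. We prove the `only if' half for completeness and claim no priority for it; see \cite{berg} for negative results of that kind.

As proposed by Bergman, and as in \cite{jkty,thom}, we look for representations whose characters have matching restrictions. The difficulty is to obtain genuine characters rather than virtual ones. We induct on the dimension of the subgroups being identified, and the induction step has three parts.
\begin{itemize}
\item The induction hypothesis, applied to centralizers of tori, produces many matching virtual characters (\S\ref{subse:local}).
\item Modulo these, every irreducible character is dominated by a moderate multiple of one fixed character (\S\ref{subse:large} and \S\ref{subse:end}).
\item The metric provides a matching function with a Gaussian peak at the identity. The negative Fourier coefficients of its high powers are so small that the preceding domination absorbs them (\S\ref{subse:peak} and \S\ref{subse:end}).
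\end{itemize}
High powers have been used in this problem before. They appear in Israel's thesis, through the work of Odlyzko and Richmond \cite{or} (see the account in \cite[\S 1]{thom}), and in \cite{thom} itself, through the Catlin--D'Angelo Positivstellensatz. The version of the problem in which virtual characters are allowed is studied for circles in $SU(3)$ in \cite[\S 4]{jkty}. None of those results is used below.

\section{Preliminaries}\label{se:prel}

Compact groups are Hausdorff, and an {\it embedding} is an injective continuous morphism. Representations are continuous, unitary and finite-dimensional, and $\ch V$ is the character of $V$. Lie groups may be disconnected, and their Lie algebras are denoted by the corresponding Gothic letters.

We use the Peter--Weyl theorem, highest-weight theory and the Weyl character formula freely, with \cite{btd} as a general reference. We also need the following standard facts on a compact Lie group $G$.
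\begin{itemize}
\item If $V$ is a faithful representation of $G$, then every representation is contained in a multiple of a tensor power of $\bC\oplus V\oplus V^*$ \cite[\S III.4]{btd}.
\item There are finitely many closed abelian subgroups of $G$ whose conjugates cover $G$, namely representatives for the conjugacy classes of Cartan subgroups \cite[\S IV.4]{btd}.
\item $G$ has no small subgroups: some neighborhood of $1$ contains no non-trivial subgroup.
\end{itemize}

From now on, a {\it metric} on a compact Lie group $G$ is an $\Ad(G)$-invariant inner product on $\fg$, or equivalently a bi-invariant Riemannian metric. An embedding is {\it isometric} if its differential is. The {\it trace form} of a representation $\pi:G\to U(V)$ is
\begin{equation*}
  b_V(X,Y):=-\tr\big(d\pi(X)\,d\pi(Y)\big),\quad X,Y\in\fg.
\end{equation*}
It is invariant, positive semidefinite and additive in $V$, and it is a metric when $V$ is faithful. For every torus $T\le G$ it takes integer values on the lattice $\{X\in \ft\mid \exp 2\pi X=1\}$. Every metric on $SU(N)$, $N\ge 2$ is a multiple of the trace form of the defining representation.

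\section{Amalgams of compact groups}\label{se:main}

\subsection{Algebraic soundness}\label{subse:sound}

We first remove the normality hypothesis from \cite[Theorem 2.17]{chi}.

\begin{theorem}\label{th:sound}
  A family of embeddings $H\le G_i$, $i\in I$ of compact groups is algebraically sound if and only if it is coherently embeddable.
\end{theorem}
\begin{proof}
  The $G_i$ embed in their amalgamated free product \cite[\S I.1.2]{ser}, so soundness implies coherent embeddability.

  Conversely, regard the $G_i$ as subgroups of a compact group $K$, all containing the same copy of $H$. Non-trivial elements of $H$ survive in $K$. Every other non-trivial element of $\coprod_{H,\cat{Gp}}G_i$ is a word
  \begin{equation*}
    \gamma=g_1\cdots g_n,\quad n\ge 1,\quad g_l\in G_{i_l}\setminus H,\quad i_l\ne i_{l+1}.
  \end{equation*}
  It suffices to find a unitary representation of the amalgamated free product which is continuous on every $G_i$ and non-trivial on $\gamma$.

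  Take a continuous right-$H$-invariant function on $K$ that equals $1$ at the identity and $0$ at the $g_l$. Approximate it uniformly by a matrix coefficient and average over right $H$-translations. This yields, inside the right regular representation, a representation $V$ of $K$ with an $H$-fixed unit vector $v$ that is moved by every $g_l$. The function $\psi(g):=\langle gv,v\rangle$ thus has $\psi(g_l)\ne 1$ for all $l$.

  For $s\in[0,1]$ set $v_s:=(\sqrt{s}\,v,\sqrt{1-s})\in V\oplus\bC$, with $K$ acting trivially on the second summand. Then
  \begin{equation*}
    \langle gv_s,v_s\rangle=1+s(\psi(g)-1),\quad g\in K,
  \end{equation*}
  and the orthogonal projection $P_s$ onto $\bC v_s$ commutes with $H$. Choose $z_i\in\bS^1$ so that
  \begin{equation*}
    c_l:=z_{i_l}^{-1}z_{i_{l+1}}-1\ne 0\quad\text{for }1\le l<n.
  \end{equation*}
  Conjugate the action of $G_i$ by the unitary $1+(z_i-1)P_s$. This does not alter the action of $H$, so we obtain a representation $\pi_s$ of the amalgamated free product, with
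  \begin{equation*}
    \langle \pi_s(\gamma)v_s,v_s\rangle
    =z_{i_1}z_{i_n}^{-1}\big\langle g_1(1+c_1P_s)g_2\cdots(1+c_{n-1}P_s)g_nv_s,\ v_s\big\rangle.
  \end{equation*}
  On expanding, a term with $j$ factors $P_s$ is a polynomial in $s$ of degree at most $j+1$. The whole expression is therefore a polynomial whose $s^n$-coefficient is
  \begin{equation*}
    z_{i_1}z_{i_n}^{-1}\prod_{l<n}c_l\prod_{l\le n}(\psi(g_l)-1)\ne 0.
  \end{equation*}
  It is not constant, so $\pi_s(\gamma)\ne 1$ for some $s$.
\end{proof}

\subsection{Families of Lie-group embeddings}\label{subse:lie}

It remains to decide when a family is coherently embeddable.

\begin{theorem}\label{th:lie}
  For a finite family of embeddings $H\le G_i$ of compact Lie groups, the following are equivalent.
  \begin{enumerate}[(a)]
  \item The family is algebraically sound.
  \item The family is coherently embeddable.
  \item For some $n$ there are embeddings $G_i\to U(n)$ that agree on $H$.
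  \item The $G_i$ have metrics that agree on $\fh$.
  \end{enumerate}
  Moreover, given metrics as in (d), there are a compact Lie group $K$ with a metric and isometric embeddings $G_i\to K$ that agree on $H$.
\end{theorem}

The induction will require a more flexible setup.

\begin{definition}\label{def:datum}
  A {\it gluing datum} on a compact Lie group $G$ is a finite, possibly empty, family of pairs of embeddings
  \begin{equation*}
    \sigma_k,\tau_k:H_k\to G
  \end{equation*}
  of compact Lie groups. A class function on $G$, or an invariant bilinear form on $\fg$, is {\it compatible} if its pullbacks along $\sigma_k$ and $\tau_k$ coincide for each $k$. A representation is {\it compatible} if its character is, i.e.\ if its two pullbacks to each $H_k$ are unitarily equivalent.
\end{definition}

\begin{theorem}\label{th:main}
  A gluing datum admits a compatible faithful representation if and only if it admits a compatible metric.
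\end{theorem}

One implication is clear, since the trace form of a compatible faithful representation is a compatible metric. The converse is proved in \S\ref{subse:end}, where Theorem \ref{th:lie} is also deduced. We begin by replacing arbitrary metrics with trace forms.

\begin{lemma}\label{le:trace}
  Every compatible metric $q$ is a positive linear combination of compatible trace forms $b_V$, with each $V$ given by an embedding $G\to SU(N)$ for some $N\ge 2$.
\end{lemma}

Only the forms $b_V$ are claimed to be compatible here, not the representations $V$.

\begin{proof}
  We first show that every metric is a non-negative combination of trace forms.

  Suppose $G$ is connected. The center $\fz$ of $\fg$ and the simple ideals are mutually orthogonal. The part of the metric carried by a simple ideal is a multiple of the trace form of the complexification of that ideal. As for $\fz$, the differentials of the characters $G\to\bS^1$ vanish on $[\fg,\fg]$ and form a full lattice in $\fz^*$. The convex cone generated by their squares is dense in the cone of positive semidefinite forms on $\fz$, so it contains all positive definite forms.

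  For general $G$, with identity component $G_0$, the trace form of $\mathrm{Ind}_{G_0}^GV$ is the sum of the $G/G_0$-translates of $b_V$. The claim thus follows from the connected case by averaging.

  Now take a faithful $V_1$ and apply the claim to $q-\varepsilon b_{V_1}$ for small $\varepsilon>0$. We obtain $q=\sum_jc_jb_{V_j}$ with all $c_j>0$ and $V_1$ faithful. An invariant form on $\fh_k$ is determined by its values on the integral lattice of a maximal torus. Hence compatibility of $\sum_j c_jb_{V_j}$ is a system of homogeneous linear equations in the $c_j$ with integer coefficients. A positive solution of such a system is a positive combination of positive integer solutions $(n_j)$. Each of these gives a faithful representation $\bigoplus_j(V_j\oplus V_j^*)^{\oplus n_j}$ with trivial determinant and compatible trace form.
\end{proof}

\paragraph{Standing assumptions for \S\S\ref{subse:local}--\ref{subse:peak}.}
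We prove Theorem \ref{th:main} by induction on $d:=\max_k\dim H_k$. For the empty datum we set $d=-1$; any faithful representation is then compatible. So fix a datum with $d\ge 0$ and a compatible metric, and assume the theorem for all data with smaller $d$, on all compact Lie groups. We make two reductions, neither of which increases $d$.
\begin{itemize}
\item By Lemma \ref{le:trace} we may enlarge $G$ and assume that $G=U(N)$, with compatible metric $\langle X,Y\rangle=-\tr XY$.
\item Replace each $H_k$ by finitely many closed abelian subgroups whose conjugates cover it, and then compose each $\sigma_k$ and each $\tau_k$ with a suitable inner automorphism. This does not change which class functions are compatible. We may therefore assume that all $\sigma_k$ and $\tau_k$ take values in the diagonal torus $T$.
\end{itemize}
Each $H_k$ is given the metric for which both $\sigma_k$ and $\tau_k$ are isometric. We also fix some notation.
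\begin{itemize}
\item We identify $\ft$ with Euclidean $\bR^N$. The Weyl group is $W=S_N$ and the weight lattice is $\Lambda=\bZ^N$. The character of $T$ attached to $\lambda\in\Lambda$ is $x^{\lambda}:\exp X\mapsto e^{\ii\langle\lambda,X\rangle}$, where $\ii=\sqrt{-1}$.
\item For an irreducible character $\chi$ of $G$, $\|\chi\|$ is the length of its highest weight. No weight of $\chi$ is longer. An {\it extreme weight} is a Weyl-group translate of the highest one.
\item Finite linear combinations of characters of $G$ are identified with elements of $\bC[\Lambda]^W$. The compatible ones form a subalgebra $A$.
\end{itemize}

\subsection{Localizing along a direction}\label{subse:local}

Fix a unit vector $u\in\ft$, and let $S\le T$ be the closure of $\exp(\bR u)$, with the induced metric. It is a torus of positive dimension. Write $\cE$ for the set of isometric embeddings $S\to T$, with $\iota_0\in\cE$ the inclusion, and $\cE_k$ for the set of isometric embeddings $S\to H_k$. These sets are finite, because a lattice has only finitely many vectors of a given length. The group $W$ acts on $\cE$.

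For $\iota\in\cE$ and $\xi\in\fs$ put $\xi_\iota:=d\iota(\xi)\in\ft$. The unit vector $u_\iota$ determines $\iota$, since $\exp(\bR u)$ is dense in $S$. Let $L_\iota\le G$ be the centralizer of $\iota(S)$. It is a product of unitary groups (its {\it blocks}), with maximal torus $T$. Its roots are the roots of $G$ orthogonal to $u_\iota$, and its Weyl group $W_\iota$ is the stabilizer of $\iota$ in $W$.

\begin{definition}\label{def:matched}
  A family $(h_\iota)_{\iota\in\cE}$ in $\bC[\Lambda]$ is {\it matched} if
  \begin{equation*}
    h_{w\iota}=wh_\iota
    \quad\text{and}\quad
    h_{\sigma_k\kappa}\circ\sigma_k=h_{\tau_k\kappa}\circ\tau_k
  \end{equation*}
  for all $w\in W$, $\iota\in\cE$, all $k$ and all $\kappa\in\cE_k$. A family of representations $V_\iota$ of the groups $L_\iota$ is {\it matched} if $(\ch V_\iota)$ is.
\end{definition}

Matched families of functions form an algebra. Matched families of representations are closed under direct sums, tensor products and symmetric powers. They are also closed under passing, for a fixed character $y$ of $S$, to the subrepresentations on which $S$ acts (through $\iota$) by $y$.

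The next lemma is the only place where the induction hypothesis is invoked.

\begin{lemma}\label{le:local}
  \begin{enumerate}[(1)]
  \item There is a full lattice $\Xi\subset\fs$ such that for every $\xi\in\Xi$ all $\xi_\iota$ lie in $\Lambda$, and the $x^{\xi_\iota}$ extend to a matched family of one-dimensional representations of the $L_\iota$.
  \item Given arbitrary representations $F_\iota$ of $L_\iota$, $\iota\in\cE$, there is a matched family of representations $V_\iota\supseteq F_\iota$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The metric identifies the character group $\widehat S$ with the orthogonal projection of $\Lambda$ to the rational subspace $\fs$. This lattice consists of rational vectors, and each $d\iota$ preserves rationality. So for $\Xi:=M\widehat S$, with $M$ a sufficiently divisible positive integer, all $\xi_\iota$ lie in $\Lambda$. As $\xi_\iota$ is central in the Lie algebra of $L_\iota$, the character $x^{\xi_\iota}$ extends to $L_\iota$ as a product of powers of the block determinants. Equivariance under $W$ is clear.

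  Let $\kappa\in\cE_k$. Because $\sigma_k$ and $\tau_k$ are isometric, the two characters
  \begin{equation*}
    x^{\xi_{\sigma_k\kappa}}\circ\sigma_k\quad\text{and}\quad x^{\xi_{\tau_k\kappa}}\circ\tau_k
  \end{equation*}
  of $H_k$ have the same differential $\ii\langle d\kappa(\xi),-\rangle$, so they agree on the identity component. After multiplying $M$ by the orders of the component groups of all the $H_k$, they agree everywhere.

  (2) The characters in (1) assemble into morphisms $L_\iota\to\Hom(\Xi,\bS^1)$. Denote their kernels by $L'_\iota$. The composite of such a morphism with $\iota$ is the canonical surjection $S\to\Hom(M\widehat S,\bS^1)$, whose kernel is the $M$-torsion subgroup $S[M]$. Hence
  \begin{equation}\label{eq:lsplit}
    L_\iota=\iota(S)\,L'_\iota,\qquad \iota(S)\cap L'_\iota=\iota(S[M]).
  \end{equation}
  For $\kappa\in\cE_k$, part (1) shows that
  \begin{equation*}
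    H'_{k,\kappa}:=\sigma_k^{-1}(L'_{\sigma_k\kappa})=\tau_k^{-1}(L'_{\tau_k\kappa}).
  \end{equation*}
  As in \eqref{eq:lsplit}, we have $H_k=\kappa(S)H'_{k,\kappa}$, and the two factors intersect in $\kappa(S[M])$. In particular $\dim H'_{k,\kappa}=\dim H_k-\dim S<d$.

  Choose a set $\cE'$ of representatives for $\cE/W$ and put $G':=\prod_{\iota\in\cE'}L'_\iota$. We define a gluing datum on $G'$, indexed by the pairs $(k,\kappa)$. Pick permutation matrices $w,w'$ with $\iota:=w\sigma_k\kappa$ and $\iota':=w'\tau_k\kappa$ in $\cE'$. The pair of embeddings attached to $(k,\kappa)$ is
  \begin{equation}\label{eq:localpair}
    w\sigma_k:H'_{k,\kappa}\to L'_{\iota}\le G',\qquad w'\tau_k:H'_{k,\kappa}\to L'_{\iota'}\le G'.
  \end{equation}
  The product of the metrics inherited from $G$ is compatible. By induction $G'$ has a compatible faithful representation, and hence compatible representations containing any prescribed one. Restricting to the factors, we obtain representations $V'_\iota$ of $L'_\iota$, $\iota\in\cE'$, whose pullbacks along each pair \eqref{eq:localpair} are equivalent. We can arrange that $V'_\iota$ contain the restriction of
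  \begin{equation*}
    \widetilde F_\iota:=\bigoplus_{w\in W}w^{-1}F_{w\iota},
  \end{equation*}
  where $w^{-1}F_{w\iota}$ is the representation of $L_\iota$ obtained from $F_{w\iota}$ by conjugation.

  For $y\in\widehat S$, let $V_{\iota,y}\subseteq V'_\iota$ be the subspace on which the central subgroup $\iota(S[M])$ acts by $y|_{S[M]}$. By \eqref{eq:lsplit} it becomes a representation of $L_\iota$ if we let $\iota(S)$ act by $y$. In the notation of \eqref{eq:localpair}, the pullbacks of $V_{\iota,y}$ and $V_{\iota',y}$ to $H'_{k,\kappa}$ are equivalent, being corresponding $\kappa(S[M])$-isotypic components of equivalent representations. Since $\kappa(S)$ acts on both by the scalar character $y$, they are equivalent over all of $H_k$.

  Let $V_\iota:=\bigoplus_yV_{\iota,y}$ for $\iota\in\cE'$, where $y$ runs over one finite set containing all characters of $S$ that occur in any $\widetilde F_\iota$. Then $V_\iota\supseteq\widetilde F_\iota$. Finally set $V_{w\iota}:=wV_\iota$. This is well defined up to equivalence because $W_\iota\subset L_\iota$, and it gives the required matched family.
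\end{proof}

\begin{lemma}\label{le:u}
  There is a matched family of representations $U_\iota$ with the following properties.
  \begin{enumerate}[(1)]
  \item Every weight $\alpha$ of $U_\iota$ has $\langle\alpha,u_\iota\rangle<0$.
  \item $U_\iota$ contains the $L_\iota$-representation $\fn_\iota\subset\fg_{\bC}$ spanned by the root spaces with $\langle\alpha,u_\iota\rangle<0$.
  \item If $C$ is one of the groups $\sigma_k(H_k)$ or $\tau_k(H_k)$ and $\iota(S)\not\subseteq C$, then some weight of $U_\iota$ is trivial on $C$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In the situation of (3), $u_\iota$ is not in the Lie algebra of $C$. The weights trivial on $C$ form a lattice spanning the orthogonal complement of that Lie algebra, so one of them has $\langle\alpha,u_\iota\rangle<0$. Choose such a weight for each relevant $C$, and let $F_\iota$ be a representation of $L_\iota$ that contains $\fn_\iota$ and has all of the chosen weights. Apply Lemma \ref{le:local} (2), and retain only the $S$-isotypic components for the characters $y\in\widehat S$ with $\langle y,u\rangle<0$.
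\end{proof}

For a positive integer $m$ put
\begin{equation*}
  \omega_{m,\iota}:=\prod_{\alpha}(1-x^{m\alpha}),
\end{equation*}
where $\alpha$ runs over the weights of $U_\iota$, with multiplicity. This family is matched, because $\omega_{m,\iota}(t)$ is the determinant of $1-t^m$ on $U_\iota$. It serves as a cutoff that turns matched families into compatible functions.

\begin{lemma}\label{le:glue}
  If $(h_\iota)$ is matched and $m\ge 1$, then $f:=\sum_{\iota\in\cE}\omega_{m,\iota}h_\iota$ belongs to $A$.
\end{lemma}
\begin{proof}
  The sum is $W$-invariant. By Lemma \ref{le:u} (3), $\omega_{m,\iota}$ vanishes on $\sigma_k(H_k)$ unless $\iota(S)\subseteq\sigma_k(H_k)$, that is, unless $\iota=\sigma_k\kappa$ for a (unique) $\kappa\in\cE_k$. The same holds for $\tau_k$. Therefore
  \begin{equation*}
    f\circ\sigma_k
    =\sum_{\kappa\in\cE_k}(\omega_{m,\sigma_k\kappa}h_{\sigma_k\kappa})\circ\sigma_k
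    =\sum_{\kappa\in\cE_k}(\omega_{m,\tau_k\kappa}h_{\tau_k\kappa})\circ\tau_k
    =f\circ\tau_k.\qedhere
  \end{equation*}
\end{proof}

\subsection{Characters of large highest weight}\label{subse:large}

The first application of Lemma \ref{le:glue} is that every large irreducible character occurs in a compatible virtual character whose negative constituents are all substantially smaller.

\begin{proposition}\label{pr:large}
  There are constants $0<\theta<1$, $r_0\ge 1$ and $C_0>0$ with the following property. For every irreducible character $\chi$ with $r:=\|\chi\|>r_0$ there is an element
  \begin{equation*}
    \chi+f'+f''\in A,
  \end{equation*}
  where $f'$ is a (possibly empty) sum of irreducible characters and
  \begin{equation*}
    f''=\sum_{\|\psi\|\le\theta r}c_\psi\psi,\qquad c_\psi\in\bZ,\qquad \sum_\psi|c_\psi|\le r^{C_0},
  \end{equation*}
  with $\psi$ ranging over irreducible characters.
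\end{proposition}
\begin{proof}
  The unit sphere of $\ft$ is compact. It is thus enough to fix a unit vector $u$ and to find $\delta>0$, together with constants as in the statement, that work for all $\chi$ whose highest weight $\lambda$ satisfies $|\lambda-ru|\le\delta r$.

  We use the objects attached to $u$ in \S\ref{subse:local}. The parameters $0<\delta<\varepsilon<1$ will be chosen below, and we assume $r\ge 2/\delta$. Constants implicit in $O(\cdot)$ do not depend on $\lambda$, $\delta$ or $\varepsilon$.

  \begin{enumerate}[(I)]
  \item {\bf A matched family containing $\lambda$.} By Lemma \ref{le:local} there is a matched family $(V_\iota)$ such that $V_{\iota_0}$ contains the trivial representation and, for each block of $L_{\iota_0}$, the inverse determinant and all exterior powers of the defining representation. A dominant weight $\nu$ of $L_{\iota_0}$ is a sum of at most $3N|\nu|$ highest weights of these representations. Multiplying highest-weight vectors, we see that $\Sym^\ell V_{\iota_0}$ contains the irreducible representation of highest weight $\nu$ whenever $\ell\ge 3N|\nu|$.

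    Choose $\xi\in\Xi$ with $|\xi-ru|=O(1)$, and put
    \begin{equation*}
      \ell:=\lceil 3N|\lambda-\xi|\rceil=O(\delta r),\qquad E_\iota:=x^{\xi_\iota}\otimes\Sym^\ell V_\iota.
    \end{equation*}
    The family $(E_\iota)$ is matched, and $E_{\iota_0}$ contains the irreducible $L_{\iota_0}$-representation with extreme weight $\lambda$. Moreover $\dim E_\iota\le r^{O(1)}$, and every weight of $E_\iota$ is of the form $ru_\iota+O(\delta r)$.

  \item {\bf The compatible function.} Let $m:=\lceil\varepsilon r\rceil$. By Lemma \ref{le:glue},
    \begin{equation*}
      f:=\sum_{\iota\in\cE}f_\iota\in A,\qquad\text{where}\quad
      f_\iota:=\omega_{m,\iota}\cdot\ch E_\iota\cdot\sum_{0\le j<m}\ch\Sym^jU_\iota.
    \end{equation*}
    We decompose $f$ into irreducible characters, treating the $W$-orbits in $\cE$ one at a time. Fix a representative $\iota$ of an orbit, taking $\iota_0$ for its own orbit. Choose a system of positive roots that includes all roots with $\langle\alpha,u_\iota\rangle>0$, let $\rho$ be its half-sum, and define
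    \begin{equation*}
      J(F):=\sum_{w\in W}w\left(\frac{F}{\prod_{\alpha>0}(1-x^{-\alpha})}\right),\qquad
      D:=\prod_{\text{roots }\alpha,\ \langle\alpha,u_\iota\rangle<0}(1-x^{\alpha}).
    \end{equation*}
    By the Weyl character formula, $J(x^\mu)$ is either $0$ or $\pm\psi$ for an irreducible $\psi$ with $\|\psi\|\le|\mu|+2|\rho|$. For dominant $\mu$ it is the irreducible character of highest weight $\mu$.

    If $J_\iota$ is the analogous operator for $L_\iota$, then $J(F)=\sum_{w\in W/W_\iota}w(J_\iota(F)/D)$, and $J_\iota$ fixes all $W_\iota$-invariant elements. This has two consequences. First, $J$ sends the irreducible $L_\iota$-character of highest weight $\mu$ to $J(x^\mu)$. Second, the contribution of our orbit to $f$ is
    \begin{equation*}
      \sum_{w\in W/W_\iota}wf_\iota=J(Df_\iota).
    \end{equation*}

    Write $U_\iota=\fn_\iota\oplus U'$. As formal power series in $z$,
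    \begin{equation*}
      \prod_{\text{roots }\alpha,\ \langle\alpha,u_\iota\rangle<0}(1-zx^{\alpha})\cdot\sum_{j\ge 0}z^j\ch\Sym^jU_\iota=\sum_{j\ge 0}z^j\ch\Sym^jU'.
    \end{equation*}
    Truncate the sum on the left to $j<m$, and multiply by $\prod_\alpha(1-z^mx^{m\alpha})$, with $\alpha$ running over the weights of $U_\iota$. Neither operation affects the terms of degree $<m$, and the result is a polynomial of degree $O(m)$. Setting $z=1$ gives
    \begin{equation*}
      D\cdot\omega_{m,\iota}\cdot\sum_{j<m}\ch\Sym^jU_\iota=\sum_{j<m}\ch\Sym^jU'+R.
    \end{equation*}
    Here $R$ is a sum of at most $r^{O(1)}$ terms $\pm x^\beta$, and each $\beta$ is a sum of at least $m$ and at most $O(m)$ weights of $U_\iota$. The orbit therefore contributes
    \begin{equation}\label{eq:orbit}
      \sum_{j<m}J\big(\ch(E_\iota\otimes\Sym^jU')\big)\ +\ J(R\cdot\ch E_\iota).
    \end{equation}

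  \item {\bf The first term of \eqref{eq:orbit}.} For $j<m$, the weights of $E_\iota\otimes\Sym^jU'$ are of the form $ru_\iota+O(\varepsilon r)$. If $\varepsilon$ is small, they pair positively with every root satisfying $\langle\alpha,u_\iota\rangle>0$. The highest weights of the $L_\iota$-constituents are then dominant for $G$, so the first term is a sum of irreducible characters of $G$. For $\iota=\iota_0$, the summand $j=0$ contains $\chi$.

  \item {\bf The second term of \eqref{eq:orbit}.} By Lemma \ref{le:u} (1) there is $c>0$, depending only on the family $(U_\iota)$, such that the exponents $\beta$ in $R$ satisfy $\langle\beta,u_\iota\rangle\le-cm$. They also satisfy $|\beta|=O(m)$. Hence
    \begin{equation*}
      |ru_\iota+\beta|^2\le r^2\big(1-2c\varepsilon+O(\varepsilon^2)\big).
    \end{equation*}
    It follows that $J(R\cdot\ch E_\iota)$ is a sum of at most $r^{O(1)}$ terms $\pm\psi$, with
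    \begin{equation*}
      \|\psi\|\le r\big(1-c\varepsilon+O(\varepsilon^2)+O(\delta)\big).
    \end{equation*}
    Choose first $\varepsilon$ and then $\delta$ small enough. The last bound is then at most $\theta r$, where $\theta:=1-c\varepsilon/2$.
  \end{enumerate}
  Summing \eqref{eq:orbit} over the finitely many orbits gives $f=\chi+f'+f''$ as required.
\end{proof}

\subsection{A compatible approximate identity}\label{subse:peak}

The second application of Lemma \ref{le:glue} is that $A$ is large in the sense of commutative algebra.

\begin{lemma}\label{le:finite}
  $\bC[\Lambda]$ is finitely generated as an $A$-module.
\end{lemma}
\begin{proof}
  Fix a unit vector $u$. For large $r$ choose $\xi\in\Xi$ with $|\xi-ru|=O(1)$, and consider
  \begin{equation*}
    f:=\sum_{\iota\in\cE}\omega_{1,\iota}x^{\xi_\iota}\in A.
  \end{equation*}
  For $\iota\ne\iota_0$ we have $\langle u_\iota,u\rangle<1$. Together with Lemma \ref{le:u} (1), this shows that for $r$ large enough
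  \begin{equation*}
    f=x^\xi+\sum_{\langle\mu,u\rangle<\langle\xi,u\rangle}c_\mu x^\mu,\qquad \langle\xi,u\rangle>0.
  \end{equation*}
  Fix one such $f$. In the identity
  \begin{equation*}
    x^\lambda=f\,x^{\lambda-\xi}-\sum_\mu c_\mu x^{\lambda+\mu-\xi},
  \end{equation*}
  the finitely many shifts $-\xi$ and $\mu-\xi$ all pair negatively with $u$. So if $\lambda$ is long enough and $\lambda/|\lambda|$ is close enough to $u$, then $\lambda-\xi$ and all $\lambda+\mu-\xi$ are strictly shorter than $\lambda$.

  By compactness of the sphere, every $x^\lambda$ with $\lambda$ outside some ball is an $A$-linear combination of monomials with shorter exponents. The monomials with exponents in that ball therefore generate the module.
\end{proof}

\begin{proposition}\label{pr:peak}
  There is an $a\in A$, which is a real linear combination of irreducible characters, such that $0\le a(g)<1$ for all $1\ne g\in G$ and
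  \begin{equation*}
    a(\exp X)=1-\tfrac{\eta}{2}\langle X,X\rangle+O(|X|^3),\quad X\in\fg,
  \end{equation*}
  for some $\eta>0$.
\end{proposition}
\begin{proof}
  For this proof only, add to the datum the isometric pairs $\mathrm{id},w:T\to T$ for $w\in W$. Let $B:=\bC[\Lambda]$ be the coordinate ring of the complexification $T_\bC$. Let $B':=\prod_k\bC[\widehat{H_k}]$ be that of the disjoint union $Y$ of the complexifications of the $H_k$. The datum gives two maps $\sigma,\tau:Y\to T_\bC$, which are closed embeddings of groups on each $(H_k)_{\bC}$, and
  \begin{equation*}
    A=\ker\partial,\qquad \partial:=\sigma^*-\tau^*:B\to B'.
  \end{equation*}
  The maps $\sigma^*$ and $\tau^*$ define the same $A$-module structure on $B'$, and $\partial$ is $A$-linear.

  By Lemma \ref{le:finite}, both $B$ and $B'$ are finite $A$-modules. In particular $A$ is a finitely generated algebra, by the Artin--Tate lemma \cite[Proposition 7.8]{am}, and hence Noetherian. Let $\fm\subset A$ be the ideal of functions vanishing at $1$. Its zero set $\Sigma\subset T_\bC$ is finite, as is its zero set $\Sigma'=\sigma^{-1}(\Sigma)=\tau^{-1}(\Sigma)$ in $Y$. The Artin--Rees lemma \cite[Corollary 10.10]{am} provides an $n$ with
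  \begin{equation}\label{eq:ar}
    \partial B\cap\fm^nB'\subseteq\fm^3\,\partial B=\partial(\fm^3B).
  \end{equation}
  By the Nullstellensatz there is an $n'\ge 3$ such that $\fm^nB'$ contains every function vanishing to order at least $n'$ at all points of $\Sigma'$.

  Use the Chinese remainder theorem to choose $F\in B$ which agrees, modulo terms of order at least $n'$,
  \begin{itemize}
  \item with the holomorphic germ $\exp X\mapsto\langle X,X\rangle$ at the identity (the form being extended bilinearly);
  \item with the constant $1$ at every other point of $\Sigma$.
  \end{itemize}
  We claim that $\partial F$ vanishes to order at least $n'$ at each $y\in\Sigma'$. If $y$ is the identity of some $(H_k)_\bC$, this holds because the metric is compatible. Otherwise $\sigma(y)$ and $\tau(y)$ both lie in $\Sigma\setminus\{1\}$, where the prescribed germs are the same constant.

  By \eqref{eq:ar}, then, $\partial F=\partial F'$ for some $F'\in\fm^3B$. The function $f:=F-F'$ lies in $A$ and has the same $2$-jets as $F$ along $\Sigma$. Since $f(1)=0$, we have $f\in\fm$, so $f$ vanishes on $\Sigma$. But $f=1$ on $\Sigma\setminus\{1\}$, and consequently $\Sigma=\{1\}$. Furthermore $f(\exp X)=\langle X,X\rangle+O(|X|^3)$ on $\ft$, and hence on $\fg$ by conjugation invariance.

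  Now view $A$ as an algebra of functions on $G$. It is stable under complex conjugation and under composition with inversion. Let $f_1,\dots,f_s$ generate $\fm$; their only common zero is $1$. For $C$ large, the function
  \begin{equation*}
    h:=\mathrm{Re}\,f+C\Big(\sum_j|f_j|^2\Big)^2\in A
  \end{equation*}
  is strictly positive away from $1$, and it has the same $2$-jet as $f$ at $1$. For small $\eta>0$ take
  \begin{equation*}
    a(g):=1-\tfrac\eta4\big(h(g)+h(g^{-1})\big).
  \end{equation*}
  Its coefficients in the basis of irreducible characters are real because $a(g^{-1})=\overline{a(g)}$.
\end{proof}

The powers of $a$ need not be non-negative combinations of characters. A standard saddle-point computation shows that they very nearly are.

\begin{lemma}\label{le:powers}
  Write $a^n=\sum_\chi c_n(\chi)\chi$, with $\chi$ ranging over the irreducible characters.
  \begin{enumerate}[(1)]
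  \item There is a constant $C_1$ such that $c_n(\chi)=0$ whenever $\|\chi\|>C_1n$.
  \item For each fixed $\chi$ we have $c_n(\chi)\ge n^{-N^2}$ for all large $n$.
  \item For all large $n$ we have $\sum_{c_n(\chi)<0}|c_n(\chi)|\le\exp(-n^{1/6})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The $c_n(\chi)$ are real, and (1) holds because weights add under tensor products.

  For the rest we use the Harish-Chandra--Kirillov character formula (\cite{hc}, \cite[Chapter 5]{kir}). If $\chi$ has highest weight $\lambda$, $\rho$ is the half-sum of the positive roots and $\nu:=\lambda+\rho$, it reads
  \begin{equation*}
    \Delta(X)\,\chi(\exp X)=\chi(1)\int_Ge^{\ii\langle\nu,\Ad_gX\rangle}\,dg,\quad X\in\fg.
  \end{equation*}
  Here $\Delta$ is the invariant entire function equal to $\prod_{\alpha>0}\frac{\sin(\langle\alpha,X\rangle/2)}{\langle\alpha,X\rangle/2}$ on $\ft$. In exponential coordinates near $1$, Haar measure is $\gamma\,\Delta(X)^2dX$ for a constant $\gamma>0$.

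  Fix a small $\varepsilon>0$. Since $a$ is bounded away from $1$ outside any neighborhood of the identity, the formula $c_n(\chi)=\int_Ga^n\overline\chi$ gives
  \begin{equation}\label{eq:fourier}
    \frac{c_n(\chi)}{\gamma\,\chi(1)}=\int_{|X|\le\varepsilon}a(\exp X)^n\,\Delta(X)\,e^{-\ii\langle\nu,X\rangle}\,dX+O(e^{-cn})
  \end{equation}
  for some $c>0$, uniformly in $\chi$.

  The integrand is entire on $\fg_\bC$. Let $Y$ be a non-negative multiple of $\nu$ with $|Y|\le n^{-2/5}/\eta$. By Stokes' theorem we may replace $X$ with $X-\ii Y$ in the integrand, at the cost of an integral over
  \begin{equation*}
    \{X-\ii tY\ \mid\ |X|=\varepsilon,\ 0\le t\le 1\}.
  \end{equation*}
  For large $n$ the function $|a\circ\exp|$ is bounded on that set by a constant smaller than $1$, and the exponential factor has modulus $e^{-t\langle\nu,Y\rangle}\le 1$. The cost is thus again $O(e^{-cn})$, after decreasing $c$.

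  For small $Z\in\fg_\bC$ we have $a(\exp Z)=\exp(-\frac\eta2\langle Z,Z\rangle+O(|Z|^3))$. The shifted integrand is therefore
  \begin{equation}\label{eq:shifted}
    \Delta(X-\ii Y)\exp\Big(-\tfrac{n\eta}2|X|^2+\ii\langle n\eta Y-\nu,X\rangle+\tfrac{n\eta}2|Y|^2-\langle\nu,Y\rangle+O(n|X|^3)+O(n^{-1/5})\Big).
  \end{equation}
  We take $\varepsilon$ so small that the term $O(n|X|^3)$ has modulus at most $n\eta|X|^2/4$. There are two ranges to consider.
  \begin{itemize}
  \item If $|\nu|\le n^{3/5}$, take $Y:=\nu/(n\eta)$. The oscillating term in \eqref{eq:shifted} disappears. Substituting $X=X'/\sqrt n$ and using dominated convergence, we find that the shifted integral equals
    \begin{equation*}
      \Big(\frac{2\pi}{n\eta}\Big)^{N^2/2}e^{-|\nu|^2/(2n\eta)}\,(1+o(1)),
    \end{equation*}
    uniformly in this range. Since $|\nu|^2/n\le n^{1/5}$, this dominates the error $O(e^{-cn})$. So for large $n$ all $c_n(\chi)$ in this range are positive, and (2) follows as well.
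  \item If $|\nu|>n^{3/5}$, take $Y$ of length $n^{-2/5}/\eta$. Then
    \begin{equation*}
      \tfrac{n\eta}2|Y|^2-\langle\nu,Y\rangle\le-\frac{n^{1/5}}{2\eta},
    \end{equation*}
    so that $|c_n(\chi)|=O\big(\chi(1)\exp(-n^{1/5}/(2\eta))\big)$ by \eqref{eq:fourier}.
  \end{itemize}
  The number of $\chi$ with $\|\chi\|\le C_1n$ and their degrees $\chi(1)$ are bounded by polynomials in $n$. This proves (3).
\end{proof}

\subsection{Completing the induction}\label{subse:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
  We retain the standing assumptions. For real linear combinations $f,g$ of irreducible characters of $G$, write $f\preceq g$ if $g-f$ is the sum of an element of $A$ and a non-negative combination of irreducible characters. This is a preorder, preserved by addition and by multiplication with non-negative scalars.

  Let $\theta$, $r_0$ and $C_0$ be as in Proposition \ref{pr:large}, and set
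  \begin{equation*}
    \phi:=\sum_{\|\chi\|\le r_0}\chi.
  \end{equation*}
  Since $r_0\ge 1$, this sum includes the defining character of $U(N)$. Define a non-decreasing function $Q$ by
  \begin{equation*}
    Q(r):=1\quad\text{for }r\le r_0,\qquad Q(r):=r^{C_0}Q(\theta r)\quad\text{for }r>r_0.
  \end{equation*}
  The recursion ends after $O(\log r)$ steps, so $\log Q(r)=O(\log^2r)$ as $r\to\infty$. We claim that
  \begin{equation}\label{eq:dom}
    \chi\preceq Q(\|\chi\|)\,\phi\quad\text{for every irreducible }\chi.
  \end{equation}
  This is clear if $r:=\|\chi\|\le r_0$. Otherwise, Proposition \ref{pr:large} and induction on $r$ give
  \begin{equation*}
    \chi\preceq-f''\preceq\sum_{\|\psi\|\le\theta r}|c_\psi|\,\psi\preceq r^{C_0}Q(\theta r)\,\phi.
  \end{equation*}

  Now $a^n\in A$. For large $n$, Lemma \ref{le:powers} and \eqref{eq:dom} therefore show that
  \begin{equation*}
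    0\ \succeq\ a^n\ \succeq\ n^{-N^2}\phi-\sum_{c_n(\chi)<0}|c_n(\chi)|\,\chi\ \succeq\ \Big(n^{-N^2}-e^{-n^{1/6}}Q(C_1n)\Big)\phi.
  \end{equation*}
  The last coefficient is positive for large $n$, so $\phi\preceq 0$. By definition, this means that $A$ contains $\phi+p$ for some non-negative combination $p$ of irreducible characters.

  Compatibility of a combination of the finitely many irreducible characters occurring in $\phi+p$ is a homogeneous linear system with integer coefficients. It has a strictly positive real solution, and hence a strictly positive integer solution. The corresponding representation is compatible, and it is faithful because it contains the defining representation.
\end{proof}

The standing assumptions are now dropped. The metric in Theorem \ref{th:main} can in fact be preserved.

\begin{corollary}\label{cor:isom}
  Let $q$ be a compatible metric for a gluing datum on $G$. There are a compact Lie group $K$ with a metric and an isometric embedding $j:(G,q)\to K$ such that $j\sigma_k$ and $j\tau_k$ are conjugate in $K$ for every $k$.
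\end{corollary}
\begin{proof}
  Write $q=\sum_lc_lb_{V_l}$ as in Lemma \ref{le:trace}, with embeddings $V_l:G\to SU(N_l)$. Composing with $V_l$ gives a gluing datum on $SU(N_l)$ for which the standard metric is compatible. By Theorem \ref{th:main} it has a compatible faithful representation $SU(N_l)\to U(n_l)$. The trace form of that representation is a positive multiple of the standard metric, so the composite $G\to U(n_l)$ has trace form a positive multiple of $b_{V_l}$. Take $K:=\prod_lU(n_l)$, with the standard metrics on the factors suitably rescaled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lie}]
  Conditions (a) and (b) are equivalent by Theorem \ref{th:sound}, and (c) implies (b) trivially.

  {\bf (b) $\Longrightarrow$ (d).} Embed the $G_i$ coherently in a compact group $K$. There are finitely many $G_i$ and they have no small subgroups, so by Peter--Weyl some representation of $K$ is faithful on each of them. Its trace forms on the $\fg_i$ are metrics that agree on $\fh$.

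  {\bf (d) $\Longrightarrow$ (c).} Put $G:=\prod_iG_i$, and consider the gluing datum consisting of the pairs
  \begin{equation*}
    H\le G_1\le G\quad\text{and}\quad H\le G_i\le G.
  \end{equation*}
  The product metric is compatible. Theorem \ref{th:main} thus gives embeddings $G_i\to U(n)$ whose restrictions to $H$ are conjugate. After conjugating each of them suitably, they agree on $H$.

  The same argument, with Corollary \ref{cor:isom} in place of Theorem \ref{th:main}, proves the last assertion.
\end{proof}

\begin{remark}
  The family in Theorem \ref{th:lie} has to be finite. In \cite[Example 2.16]{chi}, infinitely many finite Heisenberg groups fail to embed coherently over a central $\bZ/2$, while (d) holds vacuously.
\end{remark}

For normal families, \cite[Theorem 2.21]{chi} shows that coherent embeddability follows from the existence of morphisms $G_i\to K$ that agree on $H$ and are injective merely on $H$. That part of the theorem does depend on normality.

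\begin{example}
  Let $P_1:=\bT^2\rtimes\bZ/4$ and $P_2:=\bT^2\rtimes\bZ/6$, with the cyclic groups acting by the rotations of the square and hexagonal lattices, as in \cite[Example 2.2]{chi}. Each $P_i$ has a metric $q_i$ that is unique up to scaling, and $q_1$ is not proportional to $q_2$.

  Embed $H:=\bT^2$ in $G_1:=P_1$, and diagonally in $G_2:=P_1\times P_2$. The identity of $G_1$ and the projection $G_2\to P_1$ agree on $H$ and are injective there. On the other hand, the Lie algebras of $P_1$ and $P_2$ are inequivalent irreducible representations of $G_2$, so they are orthogonal for every metric on $G_2$. Such a metric therefore restricts on $\fh$ to $c_1q_1+c_2q_2$ with $c_1,c_2>0$. This is never a multiple of $q_1$, so the pair is not coherently embeddable.
\end{example}

\subsection{Arbitrary compact groups and amalgamation bases}\label{subse:bases}

\begin{corollary}\label{cor:gen}
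  For a finite family of embeddings $H\le G_i$ of compact groups, algebraic soundness and coherent embeddability are both equivalent to the following condition. For every choice of identity neighborhoods $O_i\subseteq G_i$, there are closed normal subgroups $N_i\trianglelefteq G_i$ contained in $O_i$ such that
  \begin{itemize}
  \item $N:=N_i\cap H$ does not depend on $i$;
  \item the $G_i/N_i$ are Lie groups, and have metrics that agree on $H/N$.
  \end{itemize}
\end{corollary}
\begin{proof}
  By Theorem \ref{th:sound} we need only consider coherent embeddability.

  Suppose the $G_i$ are coherently embedded in $K$. By Peter--Weyl, $K$ has a representation $\pi$ with $N_i:=G_i\cap\ker\pi\subseteq O_i$ for all $i$. Its trace forms provide the metrics.

  Conversely, for each choice of $(N_i)$ as in the statement, Theorem \ref{th:lie} gives morphisms $G_i\to U(n)$ that agree on $H$ and have kernels $N_i$. Their product over all such choices is a coherent embedding.
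\end{proof}

We close with the counterpart, for arbitrary embeddings and arbitrary compact $H$, of \cite[Theorem 2.30]{chi}. That result describes the compact connected Lie groups over which all finite normal families are sound.

\begin{theorem}\label{th:bases}
  For a compact group $H$, the following are equivalent.
  \begin{enumerate}[(a)]
  \item $H$ is an amalgamation base in \cat{CGp}.
  \item Every finite family of embeddings of $H$ into compact groups is algebraically sound.
  \item $H$ is a Lie group, and $\fh$ is either zero or irreducible as a real representation of $H$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  That (b) implies (a) is the easy half of Theorem \ref{th:sound}.

  {\bf (c) $\Longrightarrow$ (b).} Since $H$ has no small subgroups, each $G_i$ has arbitrarily small closed normal subgroups $N_i$ with $G_i/N_i$ Lie and $N_i\cap H$ trivial. Choose a metric on each $G_i/N_i$. Any two metrics on $H$ differ by a self-adjoint intertwiner of $\fh$, which is a scalar by (c). After rescaling, the chosen metrics thus agree on $H$, and Corollary \ref{cor:gen} applies.

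  {\bf (a) $\Longrightarrow$ (c).} Suppose first that $H$ is Lie and $\fh$ is reducible. Then $H$ has two non-proportional metrics. By Lemma \ref{le:trace}, applied to the empty datum, it has embeddings into $SU(N_1)$ and $SU(N_2)$ with non-proportional trace forms. That pair fails condition (d) of Theorem \ref{th:lie}.

  Now suppose $H$ is not Lie. A locally compact group with no infinite compact metrizable zero-dimensional subgroup is Lie \cite{ds}, so $H$ has an infinite metrizable profinite subgroup. Choose in it a sequence of non-trivial elements $y_n\to 1$, $n\ge 1$. Representations of profinite groups have open kernels, so for every representation $\pi$ of $H$ the number
  \begin{equation*}
    n(\pi):=\max\big(\{0\}\cup\{n\mid\pi(y_n)\ne 1\}\big)
  \end{equation*}
  is finite. It depends only on $\ker\pi$, and $n(\pi\oplus\pi')=\max(n(\pi),n(\pi'))$. By Peter--Weyl it takes infinitely many positive values. Split these into two disjoint infinite sets $\Omega_1$ and $\Omega_2$, and put
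  \begin{equation*}
    G_i:=\prod_{n(\pi)\in\Omega_i}PU(\pi\oplus\bC),\quad i=1,2,
  \end{equation*}
  where the product is over equivalence classes of representations.

  The natural map $H\to PU(\pi\oplus\bC)$ has kernel $\ker\pi$, and every representation is contained in one with $n(\pi)\in\Omega_i$. So $H$ embeds in both $G_i$. The factors of $G_i$ are non-abelian simple groups, so the kernel of any representation of $G_i$ is the product of all but finitely many of them. The restriction $\pi$ of such a representation to $H$ therefore has $n(\pi)\in\Omega_i\cup\{0\}$.

  If $G_1$ and $G_2$ embedded coherently in a compact group $K$, a representation of $K$ that is non-trivial on $y_1$ would give $n(\pi)\in\Omega_1\cap\Omega_2$. That intersection is empty, so $H$ is not an amalgamation base.
\end{proof}

In particular, this answers the higher-rank part of \cite[Question 20]{berg}, which was left open in \cite{thom}.

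\begin{corollary}
  Every compact Lie group with simple Lie algebra, and in particular every $SU(n)$, is an amalgamation base in the category of compact groups. \qed
\end{corollary}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{am} M.~F. Atiyah and I.~G. Macdonald, {\it Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{berg} G.~M. Bergman, The amalgamation basis of the category of compact groups, {\it Manuscripta Math.} 58 (1987), 253--281.

\bibitem{btd} T.~Br\"ocker and T.~tom Dieck, {\it Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{chi} A.~Chirvasitu, Non-degeneracy results for (multi-)pushouts of compact groups, arXiv:2301.09847.

\bibitem{ds} D.~Dikranjan and D.~Shakhmatov, Characterizing Lie groups by controlling their zero-dimensional subgroups, arXiv:1705.03425.

\bibitem{dt} S.~Douba and K.~Tsouvalas, Matrix entries, unipotents, and linearity of amalgams, arXiv:2603.23969.

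\bibitem{hc} Harish-Chandra, Differential operators on a semisimple Lie algebra, {\it Amer. J. Math.} 79 (1957), 87--120.

\bibitem{jkty} M.~Joswig, M.~Kummer, A.~Thom and C.~H. Yun, Some thoughts and experiments on Bergman's compact amalgamation problem, arXiv:2304.08365.

\bibitem{kir} A.~A. Kirillov, {\it Lectures on the orbit method}, Graduate Studies in Mathematics 64, American Mathematical Society, 2004.

\bibitem{or} A.~M. Odlyzko and L.~B. Richmond, On the unimodality of high convolutions of discrete distributions, {\it Ann. Probab.} 13 (1985), 299--306.

\bibitem{ser} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem{shal} P.~B. Shalen, Linear representations of certain amalgamated products, {\it J. Pure Appl. Algebra} 15 (1979), 187--197.

\bibitem{thom} A.~Thom, Bergman's amalgamation problem over the circle, arXiv:2609.27820.

\end{thebibliography}

\end{document}
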